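\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\OM{\mathcal O_M}
\newcommand\Hn{H_n}
\newcommand\Un{\mathrm U(n)}
\newcommand\Srad{\mathcal S_{\mathrm{rad}}(H_n)}
\newcommand\Sradp{\mathcal S'_{\mathrm{rad}}(H_n)}
\newcommand\la{\lambda}
\newcommand\vp{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\supp{\operatorname{supp}}
\newcommand\dual[2]{\langle #1,#2\rangle}

\begin{document}

\title[Paley--Wiener theorems on the Heisenberg group]
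{A short proof of the real Paley--Wiener theorems
for the $\Un$--spherical transform on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the real Paley--Wiener theorems of Astengo,
Di~Blasio and Ricci for the $\Un$--spherical transform on the Heisenberg
group and for its inverse.

By homogeneity, all spherical functions are generated by one function of two
variables. We extend this function, by an explicit formula, from the
Heisenberg fan to a smooth function on the plane whose derivatives grow
polynomially. Both theorems then follow from a single argument, the one used
for the Euclidean Fourier transform. The same formula proves the isomorphism
between Schwartz spaces on which the original proof depends.
\end{abstract}

\maketitle

\section{Introduction}

The bounded spherical functions $\Phi_{\xi,\la}$ of the Gelfand pair
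$(\Hn\rtimes\Un,\Un)$ are indexed by the points of the Heisenberg fan
$\Sigma\subset\R^2$. Astengo, Di~Blasio and Ricci proved in \cite{ADR} that
the spherical transform $\cG$ is an isomorphism from the radial Schwartz
functions on $\Hn$ onto the restrictions to $\Sigma$ of Schwartz functions on
$\R^2$. In \cite{PW} they went on to characterize the distributions with
compact support, on either side of $\cG$, by the growth of their transforms
under the powers of one operator.

Their main results, \cite[Theorems 7.1 and 8.4]{PW}, are expressed by the
formulas
\begin{align*}
\lim_{j\to\infty}\|(1+\xi)^{-\beta}M_+^j\,\cG\Lambda\|_{L^p(\Sigma)}^{1/j}
 &=\sup_{x\in\supp\Lambda}|x|^2,\\
\lim_{j\to\infty}\|(1+\cA)^{-\beta}L^j\,\cG^{-1}U\|_{L^p(\Hn)}^{1/j}
 &=\sup_{(\xi,\la)\in\supp U}\xi ,
\end{align*}
valid for large $\beta$. Here $L$ is the sublaplacian, $M_+$ is an operator of
Benson, Jenkins and Ratcliff \cite{BJR}, and $|x|=|\cA(x)|^{1/2}$ is the
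Kor\'anyi norm. The full statements are Theorems~\ref{direct}
and~\ref{inverse} below.

On $\R^n$, formulas of this kind go back to Bang \cite{Bang} and Tuan
\cite{Tuan}. Andersen and de~Jeu \cite[Section 2]{AdJ} showed that they follow
from the inversion formula, the Leibniz rule and H\"older's inequality. What
makes this possible is that all derivatives of the kernel $e^{ix\cdot\xi}$
grow polynomially. On $\Hn$ the kernel $\Phi_{\xi,\la}(x)$ has an entire
extension in $(\xi,\la)$, but the derivatives of this extension across the fan
can grow exponentially in $x$ \cite[Remark 8.3]{PW}.

For this reason the two directions are treated separately in \cite{PW}. The
direct theorem uses estimates of matrix entries of the Bargmann--Fock
representations. The inverse theorem uses an expansion of the powers of $M_+$
and, for each $x$, a different extension of $\Phi_{\xi,\la}(x)$, supplied by
the isomorphism of Schwartz spaces. The proof of that isomorphism
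\cite{ADR,ADR1} relies in turn on Hulanicki's multiplier theorem \cite{Hu},
Geller's expansion at $\la=0$ \cite{Ge} and Whitney's extension theorem.

We use none of these tools. Our starting point is the identity
$$
\Phi_{\xi,\la}(z,t)=e^{i\la t}\,\phi(|z|^2\xi,|z|^2\la).
$$
Since $\Sigma$ is a cone, a good extension of the single function
$\phi|_\Sigma$ gives a good extension of the kernel in all variables at once.
Such an extension is easy to write down (Lemma~\ref{kernel}):
\begin{enumerate}
\item[(i)] for bounded $\la$ we keep $\phi$, whose derivatives are bounded by
an energy estimate for an ordinary differential equation;
\item[(ii)] for $|\la|\ge1$ the rays of the fan are uniformly separated, and
we interpolate with bump functions.
\end{enumerate}
With this kernel, the isomorphism of Schwartz spaces has a half-page proof,
and the Euclidean argument gives both Paley--Wiener theorems together. The only
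facts about $\Hn$ that we quote are the classical formulas for the spherical
functions and the Plancherel theorem.

The new ingredient is Lemma~\ref{kernel}, together with the use made of it.
Interpolation between the rays by bump functions already occurs in \cite{ADR},
where it is applied to transforms with trivial Taylor expansion at $\la=0$.
The identities of Section~\ref{sec:M} come from \cite{BJR,PW}, and the use of
$M_\pm$ to detect rapid decay is due to \cite{BJR}. The proof of
Proposition~\ref{bounds} is that of \cite{AdJ}, which is also the model
followed in \cite{PW}. Among related results, we mention the spectral
Paley--Wiener theorems of F\"uhr \cite{Fu}, the theorem of Campos \cite{Ca}
for $\mathrm U(p,q)$, and the Fourier transform of nonradial tempered
distributions studied by Bahouri, Chemin and Danchin \cite{BCD}.

Section~2 fixes the notation. The extended kernel is constructed in Section~3,
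and Section~4 contains two identities for $M_\pm$. In Section~5 we prove the
isomorphism of Schwartz spaces and pass to distributions. The Paley--Wiener
theorems, with their variants for square-integrable and Schwartz functions,
are proved in Section~6.

\section{Notation}

We write the points of $\Hn=\C^n\times\R$ as $x=(z,t)$, so that $x^{-1}=-x$,
and those of $\R^2$ as $\sigma=(\xi,\la)$. We set
$$
\check f(x)=f(x^{-1}),\qquad
\cA(z,t)=\tfrac14|z|^2+it,\qquad |x|=|\cA(x)|^{1/2}.
$$
A function or distribution on $\Hn$ is \emph{radial} if it is invariant under
the action of $\Un$ on $z$. Averaging over $\Un$ is a projection $\Pi$ of
$\cS(\Hn)$ onto the space $\Srad$ of radial Schwartz functions. It identifies
the dual of $\Srad$ with the space $\Sradp$ of radial tempered distributions.
On these spaces the central derivative and the sublaplacian act as
$$
T=\partial_t,\qquad L=-\Delta_z-\tfrac14|z|^2\partial_t^2 .
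$$

Derivatives $\partial^\alpha$ are taken in the real coordinates. The Schwartz
norms, on $\Hn$ or on $\R^2$, are
$$
\|f\|_{(q)}=\max_{|\alpha|\le q}\,\sup_y\,(1+|y|)^q|\partial^\alpha f(y)| .
$$
We denote by $\OM$ the class of smooth functions each of whose derivatives is
bounded by a polynomial. It is closed under products and under composition
with polynomial maps.

\section{Spherical functions}

\subsection{Classical formulas}
For the facts recalled here see \cite{Ko,Th}. Let
$$
\phi(\xi,\la)=e^{-\la/4}\sum_{k=0}^\infty\frac1{4^k\,k!\,(n)_k}
\prod_{\ell=0}^{k-1}\big((2\ell+n)\la-\xi\big).
$$
For $|\xi|,|\la|\le R$ the $k$-th term is at most $(R/2)^k/k!$ in modulus, so
$\phi$ is entire on $\C^2$. For $\la\neq0$ it equals
$e^{-\la/4}{}_1F_1(\frac n2-\frac\xi{2\la},n;\frac\la2)$. By Kummer's
equation, $v(r)=\phi(r^2\xi,r^2\la)$ satisfies, for all $(\xi,\la)\in\C^2$,
\begin{equation}\label{ode}
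v''+\frac{2n-1}r\,v'+\Big(\xi-\frac{\la^2r^2}4\Big)v=0,
\qquad v(0)=1,\quad v'(0)=0 .
\end{equation}
The spherical functions are
$$
\Phi_\sigma(z,t)=e^{i\la t}\phi(|z|^2\sigma);
$$
they satisfy $L\Phi_\sigma=\xi\Phi_\sigma$ and $T\Phi_\sigma=i\la\Phi_\sigma$.
The Heisenberg fan is the closed cone
$$
\Sigma=\big\{((2k+n)|\la|,\la):k\in\N,\ \la\neq0\big\}
\cup\big\{(\xi,0):\xi\ge0\big\},
$$
where $\N=\{0,1,\dots\}$. For a function $\psi$ on $\R^2$ and $\la\ne0$ we put
$$
\psi_k(\la)=\psi\big((2k+n)|\la|,\la\big).
$$
Then $\phi_k(\la)=h_k(|\la|)$, where
$$
h_k(s)=d_k^{-1}e^{-s/4}L_k^{n-1}(s/2),\qquad d_k=\binom{k+n-1}k ,
$$
and $L_k^{n-1}$ is the Laguerre polynomial. One has $|h_k(s)|\le1$ for
$s\ge0$. The Laguerre recurrences \cite[(5.1.14), (5.1.10)]{Sz} read
\begin{equation}\label{rec}
s\,h_k'=-\frac s4\,h_k+k\,(h_k-h_{k-1})
=\frac s4\,h_k+(k+n)(h_{k+1}-h_k).
\end{equation}
Here and below, terms with index $-1$ have coefficient zero.

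\subsection{An extension with polynomial growth}

\begin{lemma}\label{kernel}
There is a function $\kappa$ in $\OM(\R^2)$ which equals $\phi$ on $\Sigma$.
\end{lemma}

\begin{proof}
We first show that every derivative of $\phi$ is bounded on the half-strip
$\xi\ge-1$, $|\la|\le2$. Fix $(\xi_0,\la_0)$ in the half-strip and let
$c=\max(\xi_0,1)$. Take complex $\xi,\la$ with $|\xi-\xi_0|\le1$ and
$|\la-\la_0|\le1$, so that $|c-\xi+\la^2r^2/4|\le6$ for $0\le r\le1$. With $v$
as in \eqref{ode}, the function $E=c|v|^2+|v'|^2$ satisfies, on $(0,1]$,
$$
E'=-\frac{2(2n-1)}r|v'|^2
+2\operatorname{Re}\Big[\Big(c-\xi+\frac{\la^2r^2}4\Big)v\,\overline{v'}\Big]
\le12\,|v|\,|v'|\le6E .
$$
Since $E(0)=c$, we get $|\phi(\xi,\la)|^2=|v(1)|^2\le E(1)/c\le e^6$. The
claim follows from Cauchy's inequalities.

Next, dividing the first identity in \eqref{rec} by $s$ and differentiating,
we find by induction on $q$ that
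\begin{equation}\label{derh}
|h_k^{(q)}(s)|\le C_q(1+k)^q\qquad\forall s\ge1,\ k\in\N .
\end{equation}

Choose $\chi$ in $C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and a smooth
function $\theta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$.
Define
$$
\kappa(\xi,\la)=\chi(\la)\,\theta(\xi)\,\phi(\xi,\la)
+\big(1-\chi(\la)\big)\sum_{k=0}^\infty
\chi\big(\xi-(2k+n)|\la|\big)\,h_k(|\la|).
$$
The first term has bounded derivatives. The second is supported where
$|\la|\ge1$, and there the numbers $(2k+n)|\la|$ are at least $2$ apart. Hence
each point lies in the support of at most two summands, and these have
$k\le|\xi|+2$. By \eqref{derh}, the derivatives of order $q$ of the second
term are $O\big((1+|\xi|)^q\big)$. Finally, at a point of $\Sigma$ with
$|\la|\ge1$ the sum reduces to one summand, equal to $\phi(\xi,\la)$. Thus
$\kappa=\phi$ on $\Sigma$.
\end{proof}

We now set
$$
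K\big(\sigma,(z,t)\big)=e^{i\la t}\,\kappa(|z|^2\sigma).
$$
This function is radial in $x=(z,t)$, and
$$
K(\sigma,x)=\Phi_\sigma(x)\qquad\forall\sigma\in\Sigma,\ x\in\Hn ,
$$
because $\Sigma$ is a cone. Moreover $K$ belongs to $\OM(\R^2\times\Hn)$: for
each $q$ there is $N_q\in\N$ such that, for derivatives in all the variables,
\begin{equation}\label{K}
|\partial^\alpha K(\sigma,x)|\le C_q\,(1+|\sigma|)^{N_q}(1+|x|)^{N_q},
\qquad|\alpha|\le q .
\end{equation}

\section{The operators $M_\pm$}\label{sec:M}

The operators of \cite{BJR}, in the form used in \cite{PW}, are
$$
M_\pm\psi(\xi,\la)=(\partial_\la\mp n\partial_\xi)\psi(\xi,\la)
-2(n\la\pm\xi)\int_0^1\partial_\xi^2\psi(\xi\pm2\la s,\la)\,(1-s)\,ds .
$$
They preserve $\OM(\R^2)$ and are continuous on $\cS(\R^2)$. By Taylor's
formula, for $\la>0$,
\begin{equation}\label{Mk}
\begin{aligned}
(M_+\psi)_k&=\psi_k'-\frac{k+n}\la\,(\psi_{k+1}-\psi_k),\\
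(M_-\psi)_k&=\psi_k'-\frac k\la\,(\psi_k-\psi_{k-1}),
\end{aligned}
\end{equation}
while for $\la<0$ the two right-hand sides are exchanged. In particular
$(M_\pm\psi)|_\Sigma$ depends only on $\psi|_\Sigma$.

The Plancherel measure $\mu$ is given by
$$
\int\psi\,d\mu=(2\pi)^{-n-1}\int_\R\sum_{k=0}^\infty
d_k\,\psi_k(\la)\,|\la|^n\,d\la ,
$$
and we write $L^p(\Sigma)$ for $L^p(\mu)$. The support of $\mu$ is $\Sigma$.
Since $d_k\le(k+1)^{n-1}$, the set $\{\xi\le R\}$ has measure $CR^{n+1}$ with
$C<\infty$.

\begin{lemma}\label{M}
For $x$ in $\Hn$, $\psi$ in $\OM(\R^2)$ and $\vp$ in $\cS(\R^2)$,
\begin{gather}
M_+K(\cdot,x)=\cA(x)\,K(\cdot,x)\quad\text{on }\Sigma,\label{eigen}\\
\int(M_+\psi)\,\vp\,d\mu=-\int\psi\,(M_-\vp)\,d\mu.\label{parts}
\end{gather}
\end{lemma}

\begin{proof}
For $\psi=K(\cdot,x)$ and $s=|\la||z|^2$ we have
$\psi_k(\la)=e^{i\la t}h_k(s)$, so that
$\psi_k'=it\psi_k+\la^{-1}e^{i\la t}s\,h_k'(s)$. Insert this in \eqref{Mk},
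and use the second form of \eqref{rec} if $\la>0$ and the first if $\la<0$.
The result is $(M_+\psi)_k=\big(it+\frac s{4|\la|}\big)\psi_k$, which gives
\eqref{eigen}.

For \eqref{parts}, let $g=\vp\psi\in\cS(\R^2)$ and
$S(\la)=|\la|^n\sum_kd_k\,g_k(\la)$. By \eqref{Mk}, for $\la\ne0$,
$$
|\la|^n\sum_kd_k\,(\vp\,M_+\psi+\psi\,M_-\vp)_k
=|\la|^n\sum_kd_k\Big(g_k'+\frac n\la\,g_k\Big)=S'(\la),
$$
because $(k+n)d_k=(k+1)d_{k+1}$ makes the terms with shifted indices cancel.
Since $S$ vanishes at infinity, it remains to see that $S(\eps)-S(-\eps)\to0$
as $\eps\to0^+$. By the mean value theorem in the second variable of $g$,
$$
|S(\eps)-S(-\eps)|\le C\eps^{n+1}\sum_{k\ge1}\frac{k^{n-1}}{(1+k\eps)^{n+1}}
\le C\eps^2\sum_{k\ge1}\frac1{(1+k\eps)^2}\le C\eps .\qedhere
$$
\end{proof}

\section{Spherical transform}

\subsection{Schwartz functions}
For radial $f$ in $L^1(\Hn)$ and $\vp$ in $L^1(\Sigma)$, let
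$$
\cG f(\sigma)=\int_{\Hn}f(x)\,\Phi_\sigma(x^{-1})\,dx,\qquad
\cH\vp(x)=\int_\Sigma\vp(\sigma)\,\Phi_\sigma(x)\,d\mu(\sigma).
$$
The Plancherel theorem \cite{Th} says that $\cG$ and $\cH$ extend from
$L^1\cap L^2$ to mutually inverse unitary maps between
$L^2_{\mathrm{rad}}(\Hn)$ and $L^2(\Sigma)$. It amounts to a Fourier transform
in $t$ followed by a Laguerre expansion in $|z|^2$.

Let $\cS(\Sigma)$ be the Fr\'echet space $\cS(\R^2)/\{\vp:\vp|_\Sigma=0\}$,
regarded as a space of functions on $\Sigma$. The next theorem is due to
Astengo, Di~Blasio and Ricci \cite{ADR}. We deduce it from \eqref{K}.

\begin{theorem}\label{iso}
The map $\cG:\Srad\to\cS(\Sigma)$ is a topological isomorphism, with inverse
$\cH$.
\end{theorem}

\begin{proof}
By the Plancherel theorem, it is enough to show that each map takes one space
continuously into the other.

Let $\vp\in\cS(\R^2)$. Lemma~\ref{M}, with $\psi=K(\cdot,x)$, gives
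\begin{equation}\label{HM}
\cH(M_-\vp)=-\cA\,\cH\vp .
\end{equation}
Therefore $\cH\vp=(1+\cA)^{-m}\,\cH\big((1-M_-)^m\vp\big)$ for every $m\in\N$.
All derivatives of the first factor are $O\big((1+|x|)^{-2m}\big)$, and those
of the second are estimated by \eqref{K}. Thus
$$
|\partial^\alpha\cH\vp(x)|\le
C_{q,m}\,\|(1-M_-)^m\vp\|_{(N_q+n+2)}\,(1+|x|)^{N_q-2m},\qquad|\alpha|\le q .
$$
As $m$ is arbitrary, $\cH$ is continuous from $\cS(\Sigma)$ to $\Srad$.

Now let $f\in\Srad$ and $P=1+L^2-T^2$. Since
$P\check\Phi_\sigma=(1+|\sigma|^2)\check\Phi_\sigma$, each of the functions
$$
F_m(\sigma)=(1+|\sigma|^2)^{-m}\int_{\Hn}P^mf(x)\,K(\sigma,x^{-1})\,dx,
\qquad m\in\N,
$$
is a smooth extension of $\cG f$ to $\R^2$. Let $\{\eta_\ell\}_{\ell\in\Z^2}$
be a partition of unity formed by the integer translates of a test function.
The element $\eta_\ell\,\cG f$ of $\cS(\Sigma)$ is represented by
$\eta_\ell F_m$ for every $m$. By \eqref{K},
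$$
\|\eta_\ell F_m\|_{(q)}\le C_{q,m}\,\|f\|_{(q')}\,(1+|\ell|)^{q+N_q-2m},
$$
with $q'$ depending only on $q$ and $m$. Given $q$, take $2m\ge q+N_q+3$. Then
the $q$-th quotient seminorms of the terms $\eta_\ell\,\cG f$ add up to at most
$C\|f\|_{(q')}$. So $\sum_\ell\eta_\ell\,\cG f$ converges in $\cS(\Sigma)$, and
its sum, which is $\cG f$, depends continuously on $f$.
\end{proof}

\subsection{Radial tempered distributions}
We follow the definitions of \cite{PW}. The dual of $\cS(\Sigma)$ is the space
$\cS_0'(\Sigma)$ of tempered distributions on $\R^2$ which annihilate all
Schwartz functions vanishing on $\Sigma$. By Theorem~\ref{iso}, the formula
\begin{equation}\label{defG}
\dual{\cG\Lambda}{\vp}=\dual{\Lambda}{(\cH\vp)^\vee}
\qquad\forall\vp\in\cS(\R^2)
\end{equation}
defines a bijection $\cG:\Sradp\to\cS_0'(\Sigma)$. We identify a function $f$
on $\Hn$ with $f\,dx$, and a function $F$ on $\Sigma$ or $\R^2$ with $F\mu$.
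Then \eqref{defG} extends the transforms defined on $L^1$ and $L^2$.

For $U$ in $\cS_0'(\Sigma)$ one sets $\dual{M_+U}{\vp}=-\dual{U}{M_-\vp}$. By
\eqref{parts}, this agrees with the action of $M_+$ on functions in $\OM$. From
\eqref{HM} and from $L\check\Phi_\sigma=\xi\check\Phi_\sigma$ we obtain
\begin{equation}\label{intertw}
M_+\cG\Lambda=\cG(\bar\cA\Lambda),\qquad L\,\cG^{-1}U=\cG^{-1}(\xi U).
\end{equation}
(In \cite{PW} the first identity is written with $\cA$ in place of $\bar\cA$.
This has no effect on the results, which involve only $|\cA|$.)

\section{Real Paley--Wiener theorems}

For $\Lambda$ in $\Sradp$ and $U$ in $\cS_0'(\Sigma)$, let
$$
R(\Lambda)=\sup_{x\in\supp\Lambda}|x|,\qquad
\rho(U)=\sup_{(\xi,\la)\in\supp U}\xi ,
$$
with $R(0)=\rho(0)=0$. Since $\supp U\subset\Sigma\subset\{|\la|\le\xi\}$, each
quantity is finite exactly when the support is compact. A weighted $L^p$ norm
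of a distribution is understood to be $+\infty$ unless the distribution is a
locally integrable function, under the identifications above.

\begin{theorem}\label{direct}
For $\Lambda$ in $\Sradp$, these conditions are equivalent:
\begin{enumerate}
\item $R(\Lambda)<\infty$;
\item $\cG\Lambda$ is the restriction to $\Sigma$ of a smooth function on
$\R^2$, and to each $p\in[1,\infty]$ there corresponds $\beta>0$ with
$$
\limsup_{j\to\infty}
\|(1+\xi)^{-\beta}M_+^j\cG\Lambda\|_{L^p(\Sigma)}^{1/j}<\infty;
$$
\item for some $p\in[1,\infty]$ and some $\beta>0$,
$$
\liminf_{j\to\infty}
\|(1+\xi)^{-\beta}M_+^j\cG\Lambda\|_{L^p(\Sigma)}^{1/j}<\infty .
$$
\end{enumerate}
When they hold, every $M_+^j\cG\Lambda$ is the restriction of a function in
$\OM(\R^2)$, and there is $\beta_0$ such that, for all $\beta\ge\beta_0$ and
$p\in[1,\infty]$,
\begin{equation}\label{limdirect}
\lim_{j\to\infty}
\|(1+\xi)^{-\beta}M_+^j\cG\Lambda\|_{L^p(\Sigma)}^{1/j}=R(\Lambda)^2 .
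\end{equation}
\end{theorem}

\begin{theorem}\label{inverse}
For $U$ in $\cS_0'(\Sigma)$, these conditions are equivalent:
\begin{enumerate}
\item $\rho(U)<\infty$;
\item $\cG^{-1}U$ is a smooth function of polynomial growth, and to each
$p\in[1,\infty]$ there corresponds $\beta>0$ with
$$
\limsup_{j\to\infty}
\|(1+\cA)^{-\beta}L^j\cG^{-1}U\|_{L^p(\Hn)}^{1/j}<\infty;
$$
\item for some $p\in[1,\infty]$ and some $\beta>0$,
$$
\liminf_{j\to\infty}
\|(1+\cA)^{-\beta}L^j\cG^{-1}U\|_{L^p(\Hn)}^{1/j}<\infty .
$$
\end{enumerate}
When they hold, every $L^j\cG^{-1}U$ belongs to $\OM(\Hn)$, and there is
$\beta_0$ such that, for all $\beta\ge\beta_0$ and $p\in[1,\infty]$,
\begin{equation}\label{liminverse}
\lim_{j\to\infty}
\|(1+\cA)^{-\beta}L^j\cG^{-1}U\|_{L^p(\Hn)}^{1/j}=\rho(U).
\end{equation}
\end{theorem}

We prove the two theorems together, with the following notation.
$$
\renewcommand{\arraystretch}{1.25}
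\begin{array}{l|c|c}
&\text{direct case}&\text{inverse case}\\ \hline
\text{distribution $u$ on $X$}&\Lambda\text{ on }\Hn&U\text{ on }\R^2\\
\text{transform $\widehat u$ on $Y$}
 &\cG\Lambda\text{ on }\Sigma&\cG^{-1}U\text{ on }\Hn\\
\text{multiplier $a$ on $X$}&\bar\cA&\xi\\
\text{weight $w$ on $Y$}&1+\xi&|1+\cA|\\
\text{kernel $K_y$ on $X$, for $y\in Y$}&K(y,\cdot\,)^\vee&K(\cdot\,,y)\\
\text{$g^\sharp$ on $Y$, for $g\in\cS(X)$}&\cG(\Pi\check g)&(\cH g)^\vee\\
s(u)=\sup_{\supp u}|a|&R(\Lambda)^2&\rho(U)
\end{array}
$$
By \eqref{intertw}, $\widehat{a^ju}$ equals $M_+^j\cG\Lambda$ in the direct case
and $L^j\cG^{-1}U$ in the inverse case. By Theorem~\ref{iso} and \eqref{defG},
the map $g\mapsto g^\sharp$ is continuous from $\cS(X)$ to $\cS(Y)$, and
\begin{equation}\label{duality}
\dual ug=\dual{\widehat u}{g^\sharp}\qquad\forall g\in\cS(X).
\end{equation}
In both cases $1+|y|\le2w(y)$ on $Y$, and $w^{-n-2}$ lies in every $L^p(Y)$,
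because the set $\{w\le R\}$ has measure $O(R^{n+1})$.

\begin{lemma}\label{compact}
If $u$ has compact support, then $\widehat u$ is the function
$y\mapsto\dual u{K_y}$.
\end{lemma}

\begin{proof}
In the direct case, the integral $(\cH\vp)^\vee=\int\vp(y)K_y\,d\mu(y)$
converges in $C^\infty(\Hn)$ by \eqref{K}. So $\Lambda$ can be taken under the
integral sign in \eqref{defG}.

In the inverse case, let $f\in\Srad$. The integral $\int f(y)K_y\,dy$ converges
in $C^\infty(\R^2)$ to an extension of $\cG\check f$. Having compact support,
$U$ annihilates every smooth function which vanishes on $\Sigma$. Hence
$$
\dual{\cG^{-1}U}f=\dual U{\cG\check f}=\int_{\Hn}f(y)\,\dual U{K_y}\,dy .
$$
This suffices, since $\dual U{K_y}$ is radial in $y$.
\end{proof}

We shall also use a simple consequence of the Leibniz rule. Suppose that $b$ is
smooth near a compact set $B\subset X$ and $\max_B|b|<\delta<1$. Then the
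derivatives of $b^j$ of order at most $q$ are $O(j^q\delta^j)$ on $B$ as
$j\to\infty$. Therefore
\begin{equation}\label{leibniz}
\|b^jg\|_{C^q(B)}\le C\,\|g\|_{C^q(B)},
\end{equation}
with $C$ independent of $j\in\N$ and of the smooth function $g$.

\begin{proposition}\label{bounds}
\textup{(i)} For every $u$, every $p\in[1,\infty]$ and every real $\beta$,
$$
\liminf_{j\to\infty}\|w^{-\beta}\,\widehat{a^ju}\|_p^{1/j}\ge s(u).
$$

\textup{(ii)} If $s(u)<\infty$, there is $N$ such that, for every $r>s(u)$,
$$
|\widehat{a^ju}(y)|\le C_r\,r^j\,w(y)^N\qquad\forall y\in Y,\ j\in\N .
$$
\end{proposition}

\begin{proof}
(i) We may assume $s(u)>0$. Let $0<r<s(u)$. The open set $\{|a|>r\}$ meets
$\supp u$, so it contains the support of a test function $g$ with
$\dual ug=1$. By \eqref{leibniz}, the functions $g_j=(r/a)^jg$ are bounded in
$\cS(X)$. Hence the $g_j^\sharp$ are bounded in $\cS(Y)$. By \eqref{duality}
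and H\"older's inequality,
$$
r^j=\dual{a^ju}{g_j}=\dual{\widehat{a^ju}}{g_j^\sharp}
\le\|w^{-\beta}\,\widehat{a^ju}\|_p\,\|w^\beta g_j^\sharp\|_{p'}
\le C\,\|w^{-\beta}\,\widehat{a^ju}\|_p .
$$
Take $j$-th roots, let $j\to\infty$, and then let $r\to s(u)$.

(ii) The distribution $u$ has compact support, hence finite order $q$. Let $B$
be a compact neighbourhood of $\supp u$ on which $|a|<r$. By
Lemma~\ref{compact}, \eqref{leibniz} and \eqref{K},
$$
r^{-j}\,|\widehat{a^ju}(y)|=|\dual u{(a/r)^jK_y}|
\le C\,\|K_y\|_{C^q(B)}\le C_r\,w(y)^{N_q}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorems~\ref{direct} and~\ref{inverse}]
Assume (1). By Lemma~\ref{compact} and \eqref{K}, each $\widehat{a^ju}$ is
given by a function in $\OM$. If $\beta\ge\beta_0=N+n+2$, part (ii) of
Proposition~\ref{bounds} gives
$\|w^{-\beta}\,\widehat{a^ju}\|_p\le C\,r^j$ for every $r>s(u)$ and every $p$.
Together with part (i), this proves \eqref{limdirect} and \eqref{liminverse},
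and hence (2). Clearly (2) implies (3), and (3) implies (1) by part (i).
\end{proof}

\subsection{Square-integrable functions and Schwartz functions}
The remaining characterizations in \cite{PW}, namely Corollary~7.7 and
Theorems 7.6, 7.8, 8.7 and 8.9, are contained in the following statement. The
limits are now taken in $[0,\infty]$.

\begin{corollary}
Let $u=\Lambda$ or $u=U$.
\begin{enumerate}
\item[(i)] If $u$ is in $L^2_{\mathrm{rad}}(\Hn)$, respectively in
$L^2(\Sigma)$, then \eqref{limdirect}, respectively \eqref{liminverse}, holds
with $p=2$ and $\beta=0$.
\item[(ii)] If $u$ is in $\Srad$, respectively in $\cS(\Sigma)$, then the same
formula holds for all $p\in[1,\infty]$ and all real $\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{bounds}(i), it suffices to prove that the norms are
$O(r^j)$ whenever $s(u)<r<\infty$. In case (i), the Plancherel theorem gives
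$\|\widehat{a^ju}\|_2=\|a^ju\|_2\le r^j\|u\|_2$. In case (ii), $u$ is given by
a test function $g$ on $X$ supported in $\{|a|<r\}$; in the inverse case we
obtain $g$ by multiplying a Schwartz extension by a cutoff equal to $1$ near
$\supp u$. By \eqref{leibniz} the functions $(a/r)^jg$ are bounded in $\cS(X)$.
So $r^{-j}\,\widehat{a^ju}$ is bounded in $\cS(Y)$ by Theorem~\ref{iso}.
\end{proof}

\end{document}
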